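# The Secure Computation Capacity per Unit Cost of Wiretapped Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alice and Bob wish to evaluate a two-party functionality securely, using public discussion and a noisy channel from Alice to Bob. An eavesdropper Eve hears the discussion and receives Alice's transmissions through an independent channel. For channels with a zero-cost input, we determine the capacity per unit cost of every finite, possibly randomized, functionality. With inputs $A,B$ and outputs $U,V$, it is the Shannon capacity per unit cost divided by $I(A,U;B,V)-I(A;B)$, whether or not Eve colludes with a party. We also determine it when there is no eavesdropper, where the formula is different. For deterministic functionalities, the same formulas give the ordinary capacity of binary symmetric and erasure channels to first order at high noise.

## I. Introduction

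In secure two-party computation, two users evaluate a function of their private data so that each learns only his or her own output. Noiseless communication suffices only for a special class of functions [1], while a noisy channel makes every function computable [2], [3]. The quantitative question is how many secure evaluations of a given function a given channel can support. Wang and Ishwar [4] formalized this as the secure function computation capacity. They found it for oblivious transfer (OT) over erasure channels and gave a lower bound for other functions.

Most work on the question concerns a single task, the transfer of one out of two long strings. Its capacity was introduced in [5] and found for erasure channels in [6]. Later bounds appear in [7]–[9], and [9] also settles the ternary typewriter channel. A string OT hides only one choice bit, so these results do not give rates for general computation. For that purpose, independent OTs can be produced at some constant rate [10], [11], and monotones give converse bounds [12], [13]. The two do not match in general. Computation without a noisy resource is treated in [14].

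Mishra, Dey, Prabhakaran and Diggavi [15] added an eavesdropper, who may collude with one party (2-privacy) or with neither (1-privacy). They found both string OT capacities for two independent erasure channels. Computation with secrecy from an eavesdropper alone was studied in [16].

We keep the honest-but-curious parties and independent channels of [15], and replace OT by an arbitrary functionality. We measure the use of the channel by its input cost, as Verdú did for communication [17]. For the Gaussian channel this cost is the transmitted energy. We obtain the exact capacity for every functionality, with and without Eve. We then show that the formulas also govern the rate per channel use of very noisy binary channels. For example, such a binary symmetric channel yields independent bit OTs at a rate asymptotic to its Shannon capacity. We do not determine the capacity per channel use at a fixed noise level, and we do not address computational efficiency.

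Section II defines the problem and states the results. Section III gives the protocols, and Section IV proves the converses. Three lemmas are proved in the appendices.

## II. Problem Definition and Statement of Results

A *functionality* consists of an input distribution $p_{AB}$ and a conditional distribution $p_{UV|AB}$, all on finite alphabets. Alice has input $A$ and output $U$, and Bob has input $B$ and output $V$. Write
$$S=(A,U),\qquad T=(B,V).$$
The functionality is *deterministic* if $U,V$ are functions of $(A,B)$. Logarithms are to base 2, $h$ is the binary entropy, and distance between distributions means total variation.

When Alice transmits $X=x$, Bob receives $Y\sim P_x$ and Eve independently receives $Z\sim Q_x$. The channel is memoryless, and its alphabets need not be finite. Transmitting $x$ costs $b(x)$.

**Definition 1.** In an *$(m,n)$ protocol*, Alice and Bob hold $m$ i.i.d. inputs $A^m,B^m$ and independent private randomness. They follow a finite schedule of $n$ channel uses and any number of public messages, each message from a finite alphabet. Every channel input and message is a function of its sender's current view. At the end they compute outputs $\hat U^m,\hat V^m$ from their views. The *cost* of the protocol is $\mathbb E\sum_{i=1}^n b(X_i)$.

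Let $F$ be the public transcript. Alice's view $\mathcal A$ consists of $A^m$, her randomness and $F$. Bob's view $\mathcal B$ consists of $B^m$, his randomness, $Y^n$ and $F$. Eve's view is $\mathcal E=(Z^n,F)$. Put $\hat S=(A^m,\hat U^m)$ and $\hat T=(B^m,\hat V^m)$.

**Definition 2.** A number $R>0$ is an *achievable 2-private rate* if there is a sequence of protocols with $m\to\infty$ and $\limsup(\text{cost}/m)\le 1/R$, such that
$$\|P_{\hat S\hat T}-p_{ST}^m\|\to0,\tag{1}$$
$$I(\hat T;\mathcal A,\mathcal E\mid\hat S)\to0,\tag{2}$$
$$I(\hat S;\mathcal B,\mathcal E\mid\hat T)\to0,\tag{3}$$
$$I(\hat S,\hat T;\mathcal E)\to0.\tag{4}$$
For a *1-private rate*, $\mathcal E$ is removed from (2) and (3). For a *rate without an eavesdropper*, condition (4) is dropped as well. The suprema of these rates are the capacities $C_{2P}\le C_{1P}\le C_0$.

Our first two results concern channels with a *free input*. By this we mean that:

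- $b(0)=0$, and $b(x)>0$ for $x\ne0$;
- $P_x\ll P_0$ and $Q_x\ll Q_0$ for all $x$.

The Shannon capacity per unit cost of Bob's channel is then [17]
$$\kappa=\sup_{x\neq0}\frac{D(P_x\|P_0)}{b(x)}.$$
We assume $0<\kappa<\infty$, and read division by zero as $\infty$.

**Theorem 1.** For every channel with a free input and every functionality,
$$C_{2P}=C_{1P}=\frac{\kappa}{\Gamma},\qquad \Gamma:=I(A,U;B,V)-I(A;B).$$

Without Eve, the parties may publish what they are both entitled to know. Let $J$ be the Gács–Körner common part of $S$ and $T$, that is, the connected component containing $(S,T)$ in the bipartite support graph of $p_{ST}$. It is a function of $S$ and also a function of $T$.

Call a sequence $M^r=(M_1,\dots,M_r)$ of finite random variables *admissible* if $M^r-J-(S,T)$ is a Markov chain and $H(J|M^r)=0$. Define
$$L(M^r)=\sum_{t\text{ odd}}I(M_t;B|M^{t-1})+\sum_{t\text{ even}}I(M_t;A|M^{t-1}).\tag{5}$$
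Let $\Lambda$ be the infimum of $L(M^r)$ over all $r$ and all admissible $M^r$. Like the infinite-message rate of [18], it involves one copy of the functionality and any number of rounds.

**Theorem 2.** For every channel with a free input and every functionality,
$$C_0=\frac{\kappa}{\Gamma_0},\qquad \Gamma_0:=I(A,U;B,V|J)-I(A;B)+\Lambda.$$

Our third result concerns the usual capacity per channel use, so that $b\equiv1$.

**Theorem 3.** Fix a deterministic functionality and $\beta\ge0$. Let the channels of Bob and Eve be both binary symmetric or both binary erasure channels, with Shannon capacities $\delta$ and at most $\beta\delta$, respectively. Then, as $\delta\to0$,
$$\frac{C_{2P}}{\delta}\to\frac1\Gamma,\qquad \frac{C_{1P}}{\delta}\to\frac1\Gamma,\qquad \frac{C_0}{\delta}\to\frac1{\Gamma_0}.$$

In Theorem 3, the errors and leakages must vanish at each fixed $\delta$.

For Gaussian noise of variance $N_0/2$ and $b(x)=x^2$, we have $\kappa=1/(N_0\ln2)$. The least energy per secure evaluation is therefore $\Gamma N_0\ln2$, for any positive noise variance at Eve. Without Eve it is $\Gamma_0N_0\ln 2$. Some values follow.

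| Functionality | $\Gamma$ | $\Gamma_0$ |
|---|---|---|
| 1-of-$N$ OT of $\ell$-bit strings, $N\ge2$, uniform inputs | $\ell$ | $\ell$ |
| Sampling $(U,V)$, no inputs | $I(U;V)$ | $I(U;V\mid J)$ |
| Only Bob has an output | $I(A;V\mid B)$ | $I(A;V\mid B,J)$ |
| AND of independent uniform bits, output to both | $1$ | $1/2$ |

In the first two rows $\Lambda=0$. In the third, $J$ is a function of $A$, so $I(M_t;A|M^{t-1})\ge I(M_t;B|M^{t-1})$ and $\Lambda=I(J;B)$. In the fourth, $p_{A|J}=p_{B|J}$, so every admissible sequence has $L=I(J;A)$.

## III. Proof of Achievability

We first outline the scheme. Alice assigns many time slots to each value that her data could take. She sends one pulse, in a random slot belonging to the true value. Bob labels every slot so that pure noise gives a uniform label and the pulse gives the label zero. He uses each label as a one-time pad on the answer for that slot's value, and publishes all the results.

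Only the answer in Alice's slot is left unmasked. There are so many slots that Bob and Eve, even together, cannot find it. The cost depends on the length of the answer and not on the number of slots. It then remains to make the answers as short as possible.

### A. Protocol for a table lookup

In an *$(N,\ell)$-lookup*, Alice holds an index $c\in[N]$ and Bob holds a table $\tau:[N]\to\{0,1\}^\ell$. Alice is to obtain $\tau(c)$. The three *coalitions* are Alice with Eve, Bob with Eve, and Eve alone. They are *entitled* to $(c,\tau(c))$, to $\tau$, and to nothing, respectively.

A lookup is *$\epsilon$-secure* if, for all $(c,\tau)$, Alice errs with probability at most $\epsilon$, and each coalition's view is within $\epsilon$ of a distribution that depends only on what it is entitled to.

The protocol below uses the pulse position signalling of [17]. Random pulse positions are also used for secrecy in [19].

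**Protocol 1** (parameters: an input $x\ne0$, a slot length $k$, and an integer $\mu$).

**Alice** divides time into $N\mu$ slots of length $k$, indexed by $(i,j)\in[N]\times[\mu]$. She picks $j^*$ uniformly, sends $x$ throughout slot $(c,j^*)$, and sends $0$ elsewhere.

**Bob** gives each slot a label $\lambda_{ij}\in\{0,1\}^\ell$. The label is zero if $dP_x^k/dP_0^k\ge2^\ell$ in that slot. Under $P_0^k$ this event has probability at most $2^{-\ell}$. Outside this event he draws the label with fresh randomness, from the distribution that makes it exactly uniform under $P_0^k$. He publishes $\lambda_{ij}\oplus\tau(i)$ for all $(i,j)$.

**Alice** outputs the entry $(c,j^*)$.

**Lemma 1.** Let $0<R<D(P_x\|P_0)$ and $k=\lceil\ell/R\rceil$. There is $\gamma>0$ such that, for all $N$ and $\ell$, Protocol 1 is $2^{-\gamma\ell}$-secure when $\mu$ is large enough. Its cost is $kb(x)$.

*Proof.* By the Chernoff bound, for $0<\theta<1$,
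$$\Pr[\lambda_{cj^*}\ne0]\le2^{-k\theta(D_{1-\theta}(P_x\|P_0)-R)}.$$
The Rényi divergence $D_{1-\theta}$ increases to $D$ as $\theta\downarrow0$, so a small $\theta$ gives the required exponent.

Given $(c,j^*)$, the other labels are i.i.d. uniform and independent of $Z^n$. The other published entries are therefore i.i.d. uniform too. This proves correctness, and privacy against Alice with Eve.

Consider the law of $(Y^n,Z^n)$ given $c$, and its density with respect to the law under the all-zero input. This density is an average of $\mu$ likelihood ratios, one for each slot $(c,j)$. Under the all-zero input they are i.i.d. with mean one, so their average tends to one in $L^1$ as $\mu\to\infty$.

For the other two coalitions we may thus assume, up to an arbitrarily small error, that Alice sent only zeros. The view of Bob with Eve then depends only on $\tau$. Eve alone sees $Z^n$ and an independent uniform array. ∎

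By the choice of $x$ and $R$, the cost per bit of a long lookup can be made arbitrarily close to $1/\kappa$.

Lookups can replace a trusted party. In a *delivery* of $\ell$ bits, a trusted party computes a randomized $\ell$-bit function of finite data held by Alice and Bob, and gives it to one of them.

To implement a delivery, each party draws a long uniform string. Alice's index is her data together with her string. Bob's table lists the values of the function, with the XOR of the two strings as its coins. The strings can be made long enough that the rounding error in the probabilities is as small as we wish. For a delivery to Bob, he adds one fresh pad to all entries, and Alice announces the entry she obtains.

Each party's string is independent of the XOR, and a padded entry is uniform to anyone without the pad. Hence, with an $\epsilon$-secure lookup, each coalition's view can be generated from its view of the ideal delivery, with error $O(\epsilon)$. This holds jointly with all the data and the delivered value. For several deliveries, we replace them one at a time and add the errors.

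### B. Protocol for achieving any 2-private rate below $\kappa/\Gamma$

The next lemma is the random binning argument of [20], with the shared randomness now held by the recipient alone.

**Lemma 2.** Let $(G,G',O)$ be finite random variables and let $R>I(O;G'|G)$. Suppose that the parties together hold i.i.d. copies $(G^m,G'^m)$, and that one of them, the recipient, holds $G^m$. The recipient can draw a private $W$, receive a delivery $W'$ of $\lceil mR\rceil$ bits, and compute $\hat O^m$, so that
$$(G^m,G'^m,W,W',\hat O^m)\quad\text{and}\quad(G^m,G'^m,\phi(O^m),\psi(O^m),O^m)$$
are within distance $2^{-\Omega(m)}$. Here $\phi,\psi$ are fixed functions and $(G^m,G'^m,O^m)$ is i.i.d.

*Proof.* Choose $R_1\geq 0$ with $R_1+R>H(O|G)$, and with either $R_1<H(O|G,G')$ or $R_1=0$. Let $\phi,\psi$ be random binnings of rates $R_1,R$.

By privacy amplification, $\phi(O^m)$ is nearly uniform and independent of $(G^m,G'^m)$. By the Slepian–Wolf theorem, $O^m$ can be decoded from $G^m$ and both bin indices. Both errors are exponentially small on average, so we may fix $\phi,\psi$ for which both are.

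The recipient draws $W$ uniformly. The delivery samples $W'$ from the conditional law of $\psi(O^m)$ given $G^m$, $G'^m$ and $\phi(O^m)=W$. The recipient then decodes. ∎

We call this *synthesizing* $O$ for the recipient. Up to the stated error, everything the recipient acquires is a function of $O^m$.

**Protocol 2.** Synthesize $U$ for Alice, with $G=A$ and $G'=B$. Then synthesize $V$ for Bob, with $G=B$ and $G'=(A,U)$. Implement both deliveries by Protocol 1.

**Lemma 3.** $C_{2P}\ge\kappa/\Gamma$.

*Proof.* The number of delivered bits per evaluation can be made arbitrarily close to
$$I(U;B|A)+I(V;A,U|B)=\Gamma.$$
Up to distance $\epsilon=2^{-\Omega(m)}$, the pair $(\hat S,\hat T)$ has law $p_{ST}^m$, and the three coalitions' views are generated from $\hat S$, from $\hat T$ and from nothing, respectively. This gives (1).

Each of (2)–(4) is a difference of conditional entropies of variables with $2^{O(m)}$ values. A perturbation of size $\epsilon$ changes such an entropy by $O(\epsilon m+h(\epsilon))$, which tends to zero. ∎

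### C. Protocol for achieving any rate below $\kappa/\Gamma_0$ without an eavesdropper

**Protocol 3.** Fix an admissible $M^r$. For $t=1,\dots,r$:

- If $t$ is odd, synthesize $M_t$ for Alice with $G=(A,M^{t-1})$ and $G'=B$. She publishes it.
- If $t$ is even, synthesize $M_t$ for Bob with $G=(B,M^{t-1})$ and $G'=A$. He publishes it.

Then run Protocol 2 with $M^r$ appended to both inputs.

**Lemma 4.** $C_0\ge\kappa/\Gamma_0$.

*Proof.* Expanding $I(A,M_t;B|M^{t-1})$ in two ways shows that the rate of an odd step is
$$I(M_t;B|A,M^{t-1})=I(M_t;B|M^{t-1})+I(A;B|M^t)-I(A;B|M^{t-1}).$$
Even steps are symmetric. The last two deliveries have total rate $I(S;T|M^r)-I(A;B|M^r)$, and admissibility gives $I(S;T|M^r)=I(S;T|J)$. The sum of all the rates telescopes to
$$L(M^r)+I(S;T|J)-I(A;B).\tag{6}$$

Since $J$ is a function of each of $S$ and $T$, both $M^r-S-T$ and $M^r-T-S$ are Markov chains. Each party could therefore generate the published variables from its own input and output. We conclude as in Lemma 3, and take the infimum over $M^r$. ∎

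### D. Protocols for a fixed binary channel

On a fixed channel we cannot let the table size grow with $m$. We use three lemmas instead. The first gives lookups of bounded size with a small constant error. The second removes that error at almost no loss of rate. The third shows that lookups of bounded size are enough.

**Lemma 5.** Fix $\eta,\epsilon>0$. For every sufficiently large $\ell$ and every $N$, the following holds for all sufficiently small $\delta$. The channels of Theorem 3 support an $\epsilon$-secure $(N,\ell)$-lookup with at most $(1+\eta)\ell/\delta$ uses.

In a *batch of $K$ inner products*, Alice holds $x_1,\dots,x_K\in\mathbb F_q^d$, Bob holds $a_1,\dots,a_K\in\mathbb F_q^d$, and Alice is to obtain every $\langle a_i,x_i\rangle$. Security is defined as for a lookup.

**Lemma 6.** Fix an integer $\nu\ge1$ and put $\epsilon=2^{-\nu-15}$. Let $q=2^\ell$, with $\ell$ even and $\sqrt q>2\nu+14$. For infinitely many $K$ and every $d$, a batch of $K$ inner products can be computed $2^{-K/\nu}$-securely from at most $(1+13/\nu)K$ runs of an $\epsilon$-secure $(q^{d\nu},\ell)$-lookup.

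These two lemmas are proved in Appendices A and B.

**Lemma 7.** Let $(O,G)$ be finite random variables and let $R>H(O|G)$. For large $m$, one can encode $O^m$ into at most $mR$ bits from which it can be recovered, given $G^m$, with error $2^{-\Omega(m)}$. Each bit depends on a number of coordinates of $O^m$ that is bounded independently of $m$.

*Proof.* Write $O^m$ in binary. For any rate below one, there are binary linear codes of at least that rate with bounded check degree and relative distance bounded below by some $\alpha>0$ [21]. Take such a code, with redundancy at most $m(R-H(O|G))/2$.

Also take a Slepian–Wolf code of fixed block length, with rate below $(R+H(O|G))/2$ and block error below $\alpha/4$. The encoding consists of the Slepian–Wolf bits of each block and the syndrome of the whole string.

By Hoeffding's inequality, fewer than a fraction $\alpha/3$ of the blocks are decoded wrongly, except with exponentially small probability. The syndrome corrects these errors. ∎

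**Lemma 8.** In Theorem 3, $\liminf C_{2P}/\delta\ge1/\Gamma$ and $\liminf C_0/\delta\ge1/\Gamma_0$.

*Proof.* Suppose that $O$ is a function of the parties' data in one evaluation and that the recipient holds $G$. We deliver the bits of Lemma 7. They are functions of $O^m$, so they reveal nothing else.

Each such bit is an inner product over $\mathbb F_2$ of bounded length $d_0$. Alice supplies the indicator vector of her data on the relevant coordinates, and Bob supplies the truth table. For a delivery to Bob, he adds a fresh pad bit to each truth table, and Alice announces the results. Multiplying $\ell$ truth tables by the elements of a basis of $\mathbb F_q$ over $\mathbb F_2$ packs $\ell$ bits into one inner product of length $d=\ell d_0$.

Given $\eta$, choose in order $\nu\ge13/\eta$, $\epsilon=2^{-\nu-15}$, a large even $\ell$, $N=q^{d\nu}$, and a small $\delta$. Keep these fixed, and let $K\to\infty$ with $m$ proportional to $K^2$. By Lemmas 5 and 6, each delivered bit takes at most $(1+\eta)^2/\delta+o(1)$ channel uses. The total error over all batches is $2^{-\Omega(\sqrt m)}$, which suffices for the argument of Lemma 3.

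Delivering $U$ to Alice and $V$ to Bob takes rate $H(U|A)+H(V|B)=\Gamma$. This proves the first claim.

For the second claim, we make the steps of Protocol 3 deterministic given public coins. We use the strong functional representation lemma [22]. For finite $\xi,\zeta$, it gives a finite $\Omega$ independent of $\xi$ such that $\zeta$ is a function of $(\xi,\Omega)$ and
$$H(\zeta|\Omega)\le I(\xi;\zeta)+\log(I(\xi;\zeta)+1)+4.$$

Let boldface denote blocks of $k$ evaluations. Apply this lemma to $(\mathbf J,\mathbf M_t)$, with an independent $\Omega$ for each value of $\mathbf M^{t-1}$. We obtain fresh coins $\Omega_t$ such that $\mathbf M_t$ is a function of $(\mathbf J,\mathbf M^{t-1},\Omega_t)$ and
$$H(\mathbf M_t|\mathbf M^{t-1},\Omega_t)\le kI(M_t;J|M^{t-1})+O(\log k).$$
Since $\Omega_t$ is independent of $(\mathbf A,\mathbf M^{t-1})$,
$$I(\mathbf M_t;\mathbf A|\mathbf M^{t-1},\Omega_t)\ge kI(M_t;A|M^{t-1}).$$
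The functionality is deterministic, so $J$ is a function of $(A,B)$ and $I(M_t;J|M^{t-1})=I(M_t;A,B|M^{t-1})$. Subtracting gives
$$H(\mathbf M_t|\mathbf A,\mathbf M^{t-1},\Omega_t)\le kI(M_t;B|A,M^{t-1})+O(\log k).$$
The same holds with $A$ and $B$ exchanged.

Fix a large $k$, publish independent coins for each block, and treat blocks as single evaluations. Every step of Protocol 3 is now a deterministic delivery of the kind constructed above. The total rate is (6) up to $O(r\log k/k)$. All the variables $\mathbf M_t$ are functions of $J^m$ and the public coins, so privacy holds as in Lemma 4. ∎

## IV. Proof of Converse

Put $\Sigma=\sum_{i=1}^nI(X_i;Y_i)$. For a channel with a free input,
$$I(X_i;Y_i)\le\mathbb E\,D(P_{X_i}\|P_0)\le\kappa\,\mathbb E\,b(X_i),$$
so $\Sigma$ is at most $\kappa$ times the cost. In Theorem 3, $\Sigma\le n\delta$. Lemmas 9 and 10 therefore complete the proofs of all three theorems.

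**Lemma 9.** Any sequence of 1-private protocols has $\Sigma\ge m\Gamma-o(m)$.

*Proof.* As in secret key agreement [23], we follow $\Phi=I(\mathcal A;\mathcal B|\mathcal E)$ through the protocol. It starts at $mI(A;B)$. A public message is a function of one party's view, so it cannot increase $\Phi$. After a channel use, the new value is
$$I(\mathcal A;\mathcal B,Y|\mathcal E,Z)\le I(\mathcal A,Z;\mathcal B|\mathcal E)+I(\mathcal A,\mathcal B,\mathcal E,Z;Y)=\Phi+I(X;Y).$$
At the end, (1) and (4) give
$$\Phi\ge I(\hat S;\hat T|\mathcal E)\ge I(\hat S;\hat T)-I(\hat T;\mathcal E)=mI(S;T)-o(m).\qquad∎$$

Without Eve, we must also count the dependence that each public message destroys. This is the dependence balance idea of [24].

**Lemma 10.** Any sequence of protocols that is secure without an eavesdropper has $\Sigma\ge m\Gamma_0-o(m)$.

*Proof.* Insert empty messages so that $F=(F_1,\dots,F_r)$, with Alice sending the odd-numbered messages. Follow $\Psi=I(\mathcal A;\mathcal B|\text{transcript so far})$. It starts at $mI(A;B)$, and a channel use adds at most $I(X;Y)$. By the chain rule, a message $F_t$ from Alice lowers it by exactly
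$$I(F_t;\mathcal B|F^{t-1})\ge I(F_t;B^m|F^{t-1}).$$
Bob's messages are symmetric. Let $P$ be the law of $(F,\hat S,\hat T)$. Then
$$\Sigma+mI(A;B)\ge\Theta(P):=L(F^r)+I(\hat S;\hat T|F),\tag{7}$$
where $L$ is (5) with $A^m,B^m$ in place of $A,B$.

Privacy enters through the following lemma, which says that the transcript can depend only on the common part. It is proved in Appendix C.

**Lemma 11.** $P$ is at distance $\epsilon=o(1)$ from a law $P^*$ under which $(S^m,T^m)\sim p_{ST}^m$ and $F-J^m-(S^m,T^m)$ is a Markov chain.

We first show that $\Theta(P)=\Theta(P^*)+o(m)$, however large $r$ is. We use a mixture argument of the kind in [25]. For any binary random variable $\theta$,
$$I(F_t;B^m|F^{t-1},\theta)-I(F_t;B^m|F^{t-1})=I(F_t;\theta|F^{t-1},B^m)-I(F_t;\theta|F^{t-1}).$$
Each term on the right sums over $t$ to at most $H(\theta)\le1$. Conditioning on $\theta$ therefore changes the odd part of $L$ by at most 1. The same is true of the even part and of the last term of $\Theta$.

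Write $P=(1-\epsilon)P'+\epsilon P''$ and $P^*=(1-\epsilon)P'+\epsilon P'''$, and let $\theta$ indicate the component. Every law has $0\le\Theta\le3m\log(|\mathcal S||\mathcal T|)$, where $\mathcal S,\mathcal T$ are the alphabets of $S,T$. Hence
$$|\Theta(P)-\Theta(P^*)|\le6+3\epsilon m\log(|\mathcal S||\mathcal T|)=o(m).\tag{8}$$

From now on we work under $P^*$. There,
$$I(S^m;T^m|F)=H(J^m|F)+mI(S;T|J).$$
Append a message $F_{r+1}=J^m$. This raises $L$ by at most $H(J^m|F^r)$, so
$$\Theta(P^*)\ge L(F^{r+1})+mI(S;T|J).\tag{9}$$

It remains to show that $L(F^{r+1})\ge m\Lambda$. Let $G_i=(A^{i-1},B_{i+1}^m)$. The Csiszár sum identity gives
$$\Delta_t:=\sum_iI(A_i;B_{i+1}^m|A^{i-1},F^t)=\sum_iI(B_i;A^{i-1}|B_{i+1}^m,F^t).$$
Consequently,
$$H(A^m|F^t)=\sum_iH(A_i|G_i,F^t)+\Delta_t,$$
$$H(B^m|F^t)=\sum_iH(B_i|G_i,F^t)+\Delta_t.$$

The correction $\Delta_t$ is the same in both lines, so it telescopes in $L$ even though the speaker alternates. The pairs $(A_i,B_i)$ are independent across $i$, both unconditionally and given $F^{r+1}$. Thus $\Delta_0=\Delta_{r+1}=0$, and
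$$L(F^{r+1})=\sum_{i=1}^m\Big[\sum_{t\text{ odd}}I(F_t;B_i|G_i,F^{t-1})+\sum_{t\text{ even}}I(F_t;A_i|G_i,F^{t-1})\Big].$$

Fix $i$, and put $M_1=(G_i,F_1)$ and $M_t=F_t$ for $t>1$. This sequence determines $J_i$, and under $P^*$ it is independent of $(S_i,T_i)$ given $J_i$. It is therefore admissible. Since $G_i$ is independent of $(A_i,B_i)$, the $i$th bracket equals $L(M^{r+1})\ge\Lambda$. Combining this with (7)–(9) proves the lemma. ∎

*Remark.* Suppose that the channel is replaced by correlated randomness $(X,Y)$ independent of the inputs. The same proof, with $\Psi$ starting at $mI(A;B)+I(X;Y)$, gives $I(X;Y)\ge m\Gamma_0-o(m)$. Conversely, a lookup on a random index and a random table has mutual information $\ell$, and it converts into a lookup on chosen inputs [26]. So $\Gamma_0$ is the infimum of the mutual information per evaluation over all correlated randomness from which the functionality can be computed securely.

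## Appendix A: Proof of Lemma 5

We follow Protocol 1, with codewords in place of pulses. Let $n$ be the largest multiple of $2^{N\mu}$ not exceeding $(1+\eta)\ell/\delta$. As in Wyner's code [27], take words $w_s\in\{\pm1\}^n$, for $s\in[N]\times[\mu]$, such that every sign pattern occurs equally often as a column. Alice sends $w_{s^*}$, where $s^*=(c,j^*)$ and $j^*$ is uniform. Bob computes labels $\lambda_s$ and publishes the padded table as before.

The *reference law* makes $Y^n$ and $Z^n$ independent, each distributed as under i.i.d. uniform inputs. Let $f_s$ be the density of $(Y^n,Z^n)$ given $w_s$ with respect to it.

Put $\sigma=\rho^2$ for a symmetric channel with crossover probability $(1-\rho)/2$, where $\rho\geq0$. Put $\sigma=\delta$ for an erasure channel. Define $\sigma_E$ in the same way for Eve. Then $\sigma\le2\delta$ and $\sigma_E\le2\beta\delta$. Under the reference law,
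$$\mathbb E[f_sf_{s'}]=\prod_{i=1}^n(1+\sigma w_{s,i}w_{s',i})(1+\sigma_Ew_{s,i}w_{s',i}).$$
For $s\ne s'$, half of the signs are negative, so the product is at most 1. For $s=s'$, it is at most $e^{2(1+\beta)(1+\eta)\ell}$.

The law of $(Y^n,Z^n)$ given $c$ thus has $\chi^2$-divergence at most $e^{2(1+\beta)(1+\eta)\ell}/\mu$ from the reference law. Fix $\mu$, independently of $\delta$, so that the distance is at most $\epsilon/2$.

We now define labels with three properties in the limit $\delta\to0$:

1. Under the reference law, all labels become i.i.d. uniform.
2. Given $s^*$, the labels with $s\ne s^*$ become i.i.d. uniform.
3. The limit of $\Pr[\lambda_{s^*}\ne0]$ is at most a quantity that depends only on $\ell,\eta$ and vanishes as $\ell\to\infty$.

*Erasure channel.* Bob picks a random ordered list of $\ell$ unerased positions. The label $\lambda_s$ marks those at which $w_s$ disagrees with $Y^n$. If there are too few such positions, he uses uniform labels.

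The selected columns become i.i.d. uniform as $n\to\infty$, which gives properties 1 and 2. The number of unerased positions tends to a Poisson variable of mean $(1+\eta)\ell$, which gives property 3.

*Symmetric channel.* Let $g_s=\langle w_s,Y^n\rangle/\sqrt n$ and $\lambda_s=\lfloor2^\ell\,\mathrm Q(g_s)\rfloor$, where $\mathrm Q$ is the Gaussian tail function. The words are orthogonal, and $n\rho^2\to2(1+\eta)\ell\ln2$.

By the multivariate central limit theorem, the $g_s$ become independent Gaussians of variance one. All have mean zero under the reference law. Given $s^*$, only $g_{s^*}$ has a nonzero mean, namely $\sqrt{2(1+\eta)\ell\ln2}$. This gives properties 1 and 2. A nonzero label requires $g_s\le\sqrt{2\ell\ln2}$, which gives property 3.

The label vector takes finitely many values, so the convergence holds in total variation. Security now follows as in Lemma 1, with the reference law in place of the all-zero input. ∎

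## Appendix B: Proof of Lemma 6

The construction is an OT combiner in the sense of [10], built on packed and algebraic-geometric secret sharing [28], [29]. To bring the rate near one, we place several products in one codeword, much as in cross-subspace alignment [30].

For square $q$, there are curves over $\mathbb F_q$ with genus $g\to\infty$ and $(\sqrt q-1-o(1))g$ rational points [31]. Fix a rational point $\infty$ on such a curve. Let $\mathcal L(e)$ be the space of functions whose only pole is at $\infty$ and has order at most $e$. We use three standard facts:

- $\mathcal L(e)\mathcal L(e')\subseteq\mathcal L(e+e')$.
- A nonzero element of $\mathcal L(e)$ has at most $e$ zeros.
- By Riemann–Roch, evaluation of $\mathcal L(e)$ at any $z$ other rational points is onto $\mathbb F_q^z$ if $e\ge z+2g-1$.

For large $g$, choose disjoint sets of rational points other than $\infty$: sets $\mathcal P_1,\dots,\mathcal P_\nu$ of size $g$, and a set $\mathcal Q$ of size $(\nu+12)g+1$. Index the $K=\nu g$ inner products by $\mathcal P=\bigcup_j\mathcal P_j$. Fix $\omega_j\in\mathcal L((\nu+2)g)$ equal to 1 on $\mathcal P_j$ and to 0 on the rest of $\mathcal P$.

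**Alice** picks, for each $j$, a uniform $\xi_j\in\mathcal L(4g)^d$ subject to $\xi_j(p)=x_p$ for $p\in\mathcal P_j$.

**Bob** picks $\alpha_j$ in the same way for his vectors $a_p$. He also picks a uniform $\zeta\in\mathcal L((\nu+10)g)$ vanishing on $\mathcal P$.

The function
$$y=\zeta+\sum_{j=1}^\nu\omega_j\langle\alpha_j,\xi_j\rangle\in\mathcal L((\nu+10)g)$$
satisfies $y(p)=\langle a_p,x_p\rangle$ on $\mathcal P$. For each $u\in\mathcal Q$, Alice obtains $y(u)$ by one lookup with index $(\xi_j(u))_j\in\mathbb F_q^{d\nu}$. This takes at most $(\nu+13)g$ runs.

*Correctness.* Distinct elements of $\mathcal L((\nu+10)g)$ differ in at least $2g+1$ points of $\mathcal Q$. Alice therefore recovers $y$ unless more than $g$ runs fail. That event has probability at most $2^{|\mathcal Q|}\epsilon^g\le2^{-g}$.

*Privacy.* We use an expansion of the kind in [32]. Fix a coalition. Given the inputs to run $u$, write the law of its view of that run as $\pi_u+\Delta_u$. Here $\pi_u$ depends only on what it is entitled to in that run, and $\|\Delta_u\|_1\le2\epsilon$. The runs are independent given $(\xi,\alpha,\zeta)$, so their joint law is
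$$\sum_{\mathcal D\subseteq\mathcal Q}\ \bigotimes_{u\in\mathcal D}\Delta_u\otimes\bigotimes_{u\notin\mathcal D}\pi_u.$$
The terms with $|\mathcal D|>g$ have total $L^1$ norm at most $2^{(\nu+13)g}(2\epsilon)^g=2^{-g}$.

Take a term with $|\mathcal D|\le g$. Adjoin the coalition's own random functions, and average over $(\xi,\alpha,\zeta)$. The result is determined by the joint law of those functions, the coalition's entitlements in all runs, and both parties' inputs to the runs in $\mathcal D$.

By the interpolation property, the values of $\xi$, $\alpha$ and $\zeta$ on $\mathcal D$ are independent and uniform, whatever the inputs to the batch. For Eve alone, the joint law therefore does not depend on those inputs. For Bob with Eve, it depends only on Bob's inputs.

Alice with Eve is also entitled to $y$ on $\mathcal Q$. Given $\xi$ and $\alpha$, the function $y$ is uniform among the elements of $\mathcal L((\nu+10)g)$ with the prescribed values on $\mathcal P$. The values of $\alpha$ on $\mathcal D$ are uniform, and those of $\zeta$ are then determined by $y$ and $\xi$. So the joint law depends only on Alice's inputs and outputs.

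Hence any two inputs to the batch that give a coalition the same entitlement give it views within distance $2^{-g}$. Choosing one input for each entitlement provides the required distribution. ∎

## Appendix C: Proof of Lemma 11

Privacy gives $I(\hat T;F|\hat S)\to0$ and $I(\hat S;F|\hat T)\to0$. Let $k_1=P_{F|\hat S}$ and $k_2=P_{F|\hat T}$. By Pinsker's inequality and (1), $P$ is within $o(1)$ of both $p_{ST}^mk_1$ and $p_{ST}^mk_2$.

Let $(S^m,T^m)\sim p^m_{ST}$. Define the unit vectors $u(S^m)=\sqrt{k_1(\cdot|S^m)}$ and $v(T^m)=\sqrt{k_2(\cdot|T^m)}$, indexed by transcripts $f$. Then
$$\mathbb E\|u-v\|_2^2\le\mathbb E\|k_1(\cdot|S^m)-k_2(\cdot|T^m)\|_1\to0.$$

We use two results of Witsenhausen [33]. A finite pair with a connected support graph has maximal correlation less than one. The maximal correlation of a collection of independent pairs is the largest of their individual values.

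Given $J^m$, the maximal correlation of $S^m$ and $T^m$ is thus at most a constant $\rho<1$ that does not depend on $m$. Since $a^2+b^2-2\rho ab\ge(1-\rho^2)a^2$, every coordinate satisfies
$$\mathrm{Var}(u_f-v_f\mid J^m)\ge(1-\rho^2)\,\mathrm{Var}(u_f\mid J^m).$$
Let $\tilde S^m$ be a conditionally independent copy of $S^m$ given $J^m$. Summing over $f$ and averaging over $J^m$ gives
$$\mathbb E\|u(S^m)-u(\tilde S^m)\|_2^2\le\frac{2}{1-\rho^2}\,\mathbb E\|u-v\|_2^2\to0.$$
By the Cauchy–Schwarz inequality,
$$\|k_1(\cdot|S^m)-k_1(\cdot|\tilde S^m)\|_1\le2\|u(S^m)-u(\tilde S^m)\|_2.$$

Put $k^*(\cdot|J^m)=\mathbb E[k_1(\cdot|\tilde S^m)\mid J^m]$. By convexity, $\mathbb E\|k_1(\cdot|S^m)-k^*(\cdot|J^m)\|_1\to0$. The law $P^*=p_{ST}^mk^*$ has the required properties. ∎
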